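# Gossiping with Messages of Optimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the gossip problem, every process of a message-passing system has to keep track of the most recent information that has reached it about every other process. Bollig, Fortin, and Gastin solved this problem for unbounded FIFO channels by a non-deterministic finite-state protocol whose size is doubly exponential in the number $n$ of processes. We give a protocol of singly exponential size. For information drawn from an alphabet $\Sigma$, it adds $O(n\log(n|\Sigma|))$ bits to a message and uses $n\log|\Sigma|+O(n^2\log n)$ bits of memory per process. We prove that this message size is optimal up to a constant factor, however much finite memory is allowed, and that $\Omega(n\log(n|\Sigma|))$ bits of memory are necessary. As an application, we translate temporal logic over partial orders into communicating automata whose size is singly exponential in both the formula and the number of processes.

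## 1 Introduction

The events of a distributed execution are partially ordered by causality [12], and many algorithms need to know which of two pieces of information is the more recent in this order. The standard tool is the vector clock [10, 13]. It has one counter per process, and in general no counter can be spared [7]. These counters grow with the execution, so a finite-state system cannot maintain them.

Bounded time-stamps [11, 9] and gossip protocols [15, 14] replace the counters by finitely many reusable names. The classical gossip protocols assume synchronous communication or bounded channels (see also [1] for work beyond channel bounds). Bollig, Fortin, and Gastin [3] solved the problem for arbitrary executions over *unbounded* FIFO channels, in the model of communicating finite-state machines (CFMs) [6]. They showed that non-determinism is unavoidable, and their main theorem provides a gossip CFM with
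$$|\Sigma|^{2^{O(n\log n)}}$$
states, where $n$ is the number of processes and $\Sigma$ is the set of event labels. The double exponential arises because their CFM compares all routes by which information can travel. The same authors later translated all of first-order logic into CFMs [4], which yields another gossip protocol. That translation is non-elementary in general, and we know of no bound for gossip, from it or elsewhere, below doubly exponential. This leaves the following question:

> *How many bits must a finite-state gossip protocol attach to a message, and how many must a process store?*

We answer the first part up to a constant factor and the second up to a polynomial. Let $n\ge2$ and $|\Sigma|\ge2$.

- There is a gossip CFM with $|\Sigma|^{n-1}\,2^{O(n\log n)}$ messages and $|\Sigma|^{n}\,2^{O(n^2\log n)}$ states per process (Theorem 9).
- Every gossip CFM has at least $|\Sigma|^{n-1}$ messages and $|\Sigma|^n$ states. It also has $2^{\Omega(n\log n)}$ messages and states (Theorem 11).

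Thus the optimal message size is $\Theta(n\log(n|\Sigma|))$ bits, and both exponents of $|\Sigma|$ are exact. For the number of states, a gap remains between $n\log n$ and $n^2\log n$ in the exponent. The protocol also improves the translation of temporal logic from [3], lowering the number of states from $2^{|\varphi|^{O(n\log n)}}$ to $2^{O(|\varphi|\,n^2\log n)}$ (Theorem 13).

Our protocol simulates vector clocks with $O(\log n)$ bits per entry. Each process guesses a *depth* for each of its events. A message reports, in summarized form, how far each clock has advanced since the previous message on the same channel. Whatever the guesses are, these summaries are correct, but they may be too coarse to compare two clock values. We show that some choice of depths makes all necessary comparisons possible.

Some ingredients have precedents. Using FIFO order to send only the change since the previous message is the idea of Singhal and Kshemkalyani [17]. Our choice of depths is inspired by tree-partitions and domino tree decompositions [8, 2], and by factorizations of bounded height [16]. The lower bounds use cut-and-paste arguments, as applied to CFMs in [5]. The proofs below do not depend on any of these results.

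**Outline.** Section 2 recalls CFMs. Section 3 states the gossip problem and isolates the comparison of clock values on which it rests. Section 4 develops the finite summaries used for this comparison. Section 5 constructs the gossip CFM and proves the lower bounds. Section 6 treats temporal logic, and Section 7 concludes.

## 2 Preliminaries

We use the model of [3]. Fix a set $P$ of $n\ge2$ processes and a nonempty finite alphabet $\Sigma$. A *channel* is a pair $(s,r)$ of distinct processes. Logarithms are binary, and all constants hidden in asymptotic notation are absolute.

**Communicating Finite-State Machines.** A CFM over $P$ and $\Sigma$ consists of a finite set $\mathit{Msg}$ of messages, a finite transition system $(S_p,\iota_p,\Delta_p)$ for each $p\in P$, and a set $\mathit{Acc}\subseteq\prod_p S_p$. A transition has a source state, a target state, and a label in $\Sigma$. It is either internal, or sends a given message to a given process, or receives a given message from a given process. The *number of states* of the CFM is $\max_p|S_p|$.

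**Message Sequence Charts.** An MSC $M=(E,\to,\lhd,\mathit{loc},\lambda)$ has a nonempty finite set $E$ of events, with mappings $\mathit{loc}:E\to P$ and $\lambda:E\to\Sigma$. We write $E_p=\mathit{loc}^{-1}(p)$. The *process edges* $\to$ arrange each $E_p$ in a sequence. A *message edge* $e\lhd f$ joins a send event to a receive event on another process, and each event lies on at most one message edge. On every channel, the $i$-th send is joined to the $i$-th receive. The union of $\to$ and $\lhd$ must be acyclic. Its reflexive transitive closure is the causal order $\le$, with strict part $<$.

**Runs and Languages.** A run on $M$ assigns to each event a transition with the same label, the same type, and the same communication partner. The transitions on each process $p$ must form a path from $\iota_p$, and the two ends of a message edge must use the same message. The run is accepting if the tuple of last states belongs to $\mathit{Acc}$. A CFM *recognizes* the set of MSCs on which it has an accepting run.

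Outputs are modeled as additional labels: a pair $(M,\xi)$ with $\xi:E\to\Xi$ is an MSC over $\Sigma\times\Xi$. Running several CFMs in parallel multiplies their numbers of states and of messages.

## 3 The Gossip Problem

For $e\in E$ and $p\in P$, let $\mathsf{latest}_p(e)$ be the last event $f\in E_p$ with $f<e$, or $\bot$ if there is none. We put $\lambda(\bot)=\bot\notin\Sigma$.

> A *gossip CFM* recognizes exactly the pairs $(M,\xi)$ such that $\xi(e)(p)=\lambda(\mathsf{latest}_p(e))$ for all $e\in E$ and $p\in P$.

We solve a slightly more general problem, one process at a time. Fix a process $p$, called the *source*, and a set $Y\subseteq E_p$ of *marked* events. Let $N=|Y|$. The *level* of an event $e$ is
$$h(e)=|\{f\in Y\mid f\le e\}|\in\{0,\dots,N\}.$$
For $Y=E_p$, this is the $p$-entry of the vector clock. Let $h^-(f)$ be the level of the $\to$-predecessor of $f$, or $0$ if $f$ has none.

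The marked events in the past of any event form an initial segment of $Y$. Hence a process can compute $h(f)$ from $h^-(f)$ in two steps. If $e\lhd f$, it takes the maximum with $h(e)$. Then, if $f\in Y$, it adds one. The *comparison* at a receive event $f$ with $e\lhd f$ is the symbol $\mathsf{cmp}(f)\in\{<,=,>\}$ such that
$$h(e)\ \ \mathsf{cmp}(f)\ \ h^-(f).$$

**Example 1.** Let $p$ send first to $q$ and then to $r$, with both events marked. Let $r$ receive its message and then send to $q$. If $q$ receives from $r$ first, its first comparison is $2>0$ and its second is $1<2$. So $q$ must ignore the information that comes directly from $p$.

Once the comparisons are known, gossiping amounts to copying labels. Our task is therefore to compute $\mathsf{cmp}$ with messages of $O(\log n)$ bits.

## 4 Comparing Levels

This section is only about the integers $0,\dots,N$. Intervals are intervals of integers. We fix
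$$k=2n^2,\qquad K=2k,\qquad L=55k^2,\qquad \mathrm{cap}(c)=\min(c,L).$$

### 4.1 Profiles and Stamps

A *depth function* is a mapping $d:[0,N]\to[0,K]$ with $d(0)=0$. For every integer $j$ and all levels $x\le y$, let
$$X_j=\{z\in[0,N]\mid d(z)\le j\},\qquad \#_j(x,y)=|X_j\cap[x,y)|.$$

We summarize an interval by counting only its least deep elements. For $x<y$, let $\delta$ be the least depth in $[x,y)$, and define the *profile*
$$\langle x,y\rangle=\bigl(\delta,\ \mathrm{cap}(\#_\delta(x,y)),\ \mathrm{cap}(\#_{\delta+1}(x,y))\bigr).$$
The profile $\langle x,x\rangle$ is a special symbol $\mathbf 1$, whose least depth is taken to be $\infty$.

A profile $\pi=\langle x,y\rangle$ with least depth $\delta$ determines $\pi[j]:=\mathrm{cap}(\#_j(x,y))$ for every $j\le\delta+1$, since this value is $0$ for $j<\delta$. So we can multiply profiles. We let $\mathbf 1\cdot\mathbf 1=\mathbf 1$. Otherwise, with $\delta$ the smaller of the two least depths, we let
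$$\pi\pi'=\bigl(\delta,\ \mathrm{cap}(\pi[\delta]+\pi'[\delta]),\ \mathrm{cap}(\pi[\delta+1]+\pi'[\delta+1])\bigr).$$
Then $\langle x,y\rangle\langle y,z\rangle=\langle x,z\rangle$ whenever $x\le y\le z$.

**Example 2.** Let the depths of $0,\dots,6$ be $0,2,1,2,2,1,3$. Then $\langle1,2\rangle=(2,1,1)$ and $\langle2,5\rangle=(1,1,3)$. Their product is $(1,1,4)=\langle1,5\rangle$.

We will also need to recover $\langle y,z\rangle$ from $\langle x,y\rangle$ and $\langle x,z\rangle$. This may require a count at a greater depth than these two profiles record. The missing information is attached to the levels themselves. For $z\in X_j$, let $0=x_0<\dots<x_m=z$ be the elements of $X_j\cap[0,z]$, and put
$$W_j(z)=\sum_{i<m}\mathrm{cap}\bigl(\#_{j+1}(x_i,x_{i+1})\bigr).$$
The *stamp* of a level $z$ is
$$\mathsf{st}(z)=\bigl(d(z),\ W_{d(z)}(z)\bmod L^2,\ W_{d(z)+1}(z)\bmod L^2\bigr).$$
There are $n^{O(1)}$ profiles and stamps, independently of $N$.

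**Lemma 3.** *A deterministic automaton with $2^{O(n^2\log n)}$ states, reading $d(1),d(2),\dots$, can compute $\mathsf{st}(x+1)$ and $\langle x,x+1\rangle$ upon reading $d(x+1)$.*

*Proof.* At level $x$, the automaton stores $d(x)$. For every $j\in[0,K+1]$, it also stores the pair
$$\bigl(W_j(z_j)\bmod L^2,\ \mathrm{cap}(\#_{j+1}(z_j,x))\bigr),\qquad\text{where } z_j=\max(X_j\cap[0,x]).$$
Initially all entries are $0$. To pass to $x+1$, it first increments the second component, up to the cap, if $d(x)\le j+1$. Then, if $d(x+1)\le j$, it adds the second component to the first and resets the second to $0$. The stamp of $x+1$ can now be read off, and $\langle x,x+1\rangle=(d(x),1,1)$. ∎

Consider a triple $(x,y,z)$ of levels with $x\le y$ and $x\le z$, and let $m=\max(y,z)$. Its *view* is the tuple
$$\bigl(\langle x,y\rangle,\ \langle x,z\rangle,\ \mathsf{st}(y),\ \mathsf{st}(z)\bigr).$$
The triple is *readable* if there is $j\in[0,K]$ such that
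$$z\in X_j,\qquad [x,m]\cap X_{j-2}=\emptyset,\qquad \#_j(x,m)<L. \tag{1}$$
It is *strongly readable* if some such $j$ also satisfies $y\in X_j$.

**Lemma 4.** *The following can be computed from the view of $(x,y,z)$ alone, without knowing $N$ or $d$:*

1. *whether the triple is readable, and whether it is strongly readable;*
2. *if it is readable, which of $y<z$, $y=z$, $y>z$ holds;*
3. *if it is strongly readable, the profile $\langle\min(y,z),\max(y,z)\rangle$.*

*Proof.* 1. The stamps tell whether $y$ and $z$ are in $X_j$. We have $[x,m]=[x,y)\cup[x,z)\cup\{y,z\}$. So the second condition of (1) says that $d(y)$, $d(z)$, and the least depths of both profiles are at least $j-1$. In that case, the profiles determine $\mathrm{cap}(\#_j(x,y))$ and $\mathrm{cap}(\#_j(x,z))$, whose maximum is $\mathrm{cap}(\#_j(x,m))$. Thus (1) can be tested for each $j$.

2. Let $j$ satisfy (1). The numbers $c_y=\#_j(x,y)$ and $c_z=\#_j(x,z)$ are below $L$, so the view gives them exactly. As $z\in X_j$, we have $y>z$ iff $c_y>c_z$. Moreover, $y=z$ iff $c_y=c_z$ and $y\in X_j$.

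3. Let $j$ satisfy (1) with $y\in X_j$. If $y=z$, the profile is $\mathbf 1$. Otherwise, we may assume by symmetry that $y<z$. Subtraction gives the exact values of $\#_{j-1}(y,z)$ and $\#_j(y,z)$. We also know that $\#_{j-2}(y,z)=0$ and $\#_j(y,z)\ge1$. If $\#_{j-1}(y,z)>0$, the profile is $(j-1,\#_{j-1}(y,z),\#_j(y,z))$.

Otherwise, the least depth in $[y,z)$ is $j$, and it remains to find $\mathrm{cap}(\#_{j+1}(y,z))$. Both $d(y)$ and $d(z)$ lie in $\{j-1,j\}$, so both stamps contain the value of $W_j$ modulo $L^2$. The difference $W_j(z)-W_j(y)$ is a sum of $\#_j(y,z)<L$ terms, each in $[0,L]$. It lies in $[0,L^2)$ and is therefore known exactly. Finally, capping the terms of a sum does not change the cap of the sum, so
$$\mathrm{cap}(\#_{j+1}(y,z))=\mathrm{cap}(W_j(z)-W_j(y)).\qquad ∎$$

### 4.2 Choosing the Depths

Lemma 4 holds for every depth function. We now show that one depth function can make many triples readable at once, provided that they do not overlap too much. The *hull* of a nonempty set $C\subseteq[0,N]$ is $\widehat C=[\min C,\max C]$.

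**Lemma 5.** *Let $\mathcal F$ be a family of nonempty subsets of $[0,N]$, each of size at most $4$, with $\{0\}\in\mathcal F$. Suppose that every level lies in the hulls of at most $k$ members of $\mathcal F$. Then there is a depth function such that, for every $C\in\mathcal F$, some $j\in[0,K]$ satisfies*
$$C\subseteq X_j,\qquad \widehat C\cap X_{j-2}=\emptyset,\qquad |\widehat C\cap X_j|<L.$$

*Proof.* We construct the sets $X_j$, starting from $X_{-2}=X_{-1}=\emptyset$. Write
$$\mathcal F_j=\{C\in\mathcal F\mid \widehat C\cap X_{j-2}=\emptyset\}.$$
For $0\le j<K$, consider the hulls of members of $\mathcal F_j$ that are maximal under inclusion, and let $Z_j$ be the set of their left ends. Put
$$X_j=X_{j-1}\ \cup\ Z_j\ \cup\ \bigcup\{C\in\mathcal F\mid \widehat C\cap X_{j-1}\ne\emptyset\}.$$
Finally, let $X_K=[0,N]$ and $d(x)=\min\{j\mid x\in X_j\}$. Since $\{0\}\in\mathcal F_0$, we have $0\in Z_0$, so $d$ is a depth function.

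We first show that every hull meets $X_{K-2}$. Let $j\le K-2$. If a level lies in the hull of a member of $\mathcal F_j$, it lies in a maximal such hull. That hull meets $Z_j\subseteq X_j$, so the corresponding member is missing from $\mathcal F_{j+2}\subseteq\mathcal F_j$. By induction on $i\le k$, every level lies in the hulls of at most $k-i$ members of $\mathcal F_{2i}$. Hence $\mathcal F_K=\emptyset$, as claimed.

Now fix $C\in\mathcal F$ and let $I=\widehat C$. Take the least $j$ such that $I$ meets $X_{j-1}$. Then $1\le j\le K-1$. By construction, $C\subseteq X_j$ and $I\cap X_{j-2}=\emptyset$. In particular, $C\in\mathcal F_j\subseteq\mathcal F_{j-1}$. To bound $|I\cap X_j|$, we use two observations.

- For $i\in\{j-1,j\}$, we have $|I\cap Z_i|\le k$. Indeed, a maximal hull from $\mathcal F_i$ whose left end lies in $I$ must contain $\max I$, since otherwise it would be a proper subset of $I$.
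- At most $2k$ members of $\mathcal F$ have a hull that meets $I$ without being contained in $I$, since such a hull contains an end of $I$.

A hull that meets $X_{j-2}$ is not contained in $I$. Therefore
$$|I\cap X_{j-1}|\le k+4\cdot2k=9k.$$
A hull that is contained in $I$ and meets $X_{j-1}$ contains one of these at most $9k$ levels. At most $9k^2$ members have such a hull. Altogether,
$$|I\cap X_j|\le 9k+k+4(2k+9k^2)\le54k^2<L.\qquad ∎$$

## 5 Constructing the Gossip CFM

### 5.1 A CFM for $\mathsf{cmp}$

Fix an MSC, a source $p$, and a set $Y\subseteq E_p$. Consider a channel with messages $e_1\lhd f_1,\ e_2\lhd f_2,\dots$ in FIFO order, and let
$$a_i=h(e_i),\qquad b_i=h^-(f_i).$$
Both sequences are non-decreasing, and $\max(a_i,b_i)\le b_{i+1}$.

We have to compare $a_i$ with $b_i$. As channels are unbounded, arbitrarily many of the intervals between $a_i$ and $b_i$ may overlap, so Lemma 5 does not apply to them. However, most messages can be dismissed by comparing them with an earlier level of the receiver.

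To this end, the channel has a *checkpoint* $(A,B)$, initially $(0,0)$. The $i$-th message is *critical* if $a_i>B$. In that case, the checkpoint is replaced by $(a_i,\max(a_i,b_i))$. Otherwise it is unchanged. When the $i$-th message arrives, we always have $A\le a_i$ and $A\le B\le b_i$. Checkpoints depend only on the MSC and on $Y$, not on a depth function.

**Example 6.** Let $(a_i)=(1,2,3,6)$ and $(b_i)=(4,4,5,5)$. The first message is critical and sets the checkpoint to $(1,4)$. The next two are not critical. The fourth is critical and sets it to $(6,6)$.

**Lemma 7.** *There is a depth function such that the following holds for every channel and every $i$, where $(A,B)$ is the checkpoint on arrival of the $i$-th message. The triple $(A,a_i,B)$ is readable. If the message is critical, then $(A,a_i,b_i)$ is strongly readable.*

*Proof.* Fix a channel, and let $(A_0,B_0),(A_1,B_1),\dots$ be its successive checkpoints. Put $C_0=\{0\}$. If the $g$-th critical message has index $i$, put
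$$C_g=\{A_{g-1},B_{g-1},a_i,b_i\}.$$
For all $g\ge0$, we have $A_g,B_g\in C_g$ and $\max C_g=B_g$. For $g\ge1$, we have $\min C_g=A_{g-1}$. If $g'\ge g+2$, then
$$\min C_{g'}=A_{g'-1}\ge A_{g+1}>B_g=\max C_g.$$
So every level lies in at most two of the hulls $\widehat{C_g}$. There are fewer than $n^2$ channels, and hence the family of all sets $C_g$, over all channels, satisfies the hypothesis of Lemma 5. Take the depth function given by that lemma.

If the $i$-th message is not critical and arrives at checkpoint $(A_g,B_g)$, then $A_g\le a_i\le B_g$ with $A_g,B_g\in C_g$. So (1) holds for $(A_g,a_i,B_g)$ with the index $j$ that Lemma 5 provides for $C_g$. If it is the $g$-th critical message, then all entries of both triples belong to $C_g$, and both are strongly readable. ∎

**Lemma 8.** *For every source $p$, there is a CFM $\mathcal B_p$ that recognizes the MSCs, extended with a set $Y\subseteq E_p$ and with a symbol at every receive event $f$, in which this symbol is always $\mathsf{cmp}(f)$. It has $n^{O(1)}$ messages, $2^{O(n^2\log n)}$ states on $p$, and $2^{O(n\log n)}$ states on every other process.*

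*Proof.* The source guesses $d(x)$ at its $x$-th marked event and runs the automaton of Lemma 3. We describe the other registers by their intended contents. A process whose current level is $b$ stores:

- the stamp $\mathsf{st}(b)$;
- for each outgoing channel, the profile $t=\langle a^-,b\rangle$, where $a^-$ is the level of the last send on that channel;
- for each incoming channel, the stamp $\mathsf{st}(B)$ and the profiles
$$u=\langle A,a^-\rangle,\qquad w=\langle A,B\rangle,\qquad v=\langle B,b\rangle,$$
where $(A,B)$ is the checkpoint and $a^-$ is the level at which the last message received on that channel was sent.

In both cases, $a^-=0$ before the first message. Initially, all profiles are $\mathbf 1$ and all stamps are $\mathsf{st}(0)=(0,0,0)$. The levels themselves are not stored.

Given $\langle b,b'\rangle$ and $\mathsf{st}(b')$, a process can *advance* to level $b'\ge b$. It multiplies all its registers $t$ and $v$ on the right by $\langle b,b'\rangle$, and replaces its stamp by $\mathsf{st}(b')$. At every event, it executes those of the following three steps that apply, in this order.

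*Step 1: receive.* The message is $(\mathsf{st}(a),\langle a^-,a\rangle)$, where $a$ is the level of the send event. Using the registers of this channel, the process computes $u'=u\cdot\langle a^-,a\rangle=\langle A,a\rangle$. It now has the view $(u',w,\mathsf{st}(a),\mathsf{st}(B))$ of $(A,a,B)$. If this triple is not readable, there is no transition. Otherwise, it compares $a$ with $B$ by Lemma 4.

- Suppose $a\le B$. As $B\le b$, the comparison is $=$ if $a=B$ and $v=\mathbf 1$, and it is $<$ otherwise. The process sets $u:=u'$.
- Suppose $a>B$. The process has the view $(u',wv,\mathsf{st}(a),\mathsf{st}(b))$ of $(A,a,b)$. If this triple is not strongly readable, there is no transition. Otherwise, Lemma 4 gives the comparison of $a$ with $b$ and the profile of the interval between them. If $a\le b$, the process sets $w:=\langle a,b\rangle$. If $a>b$, it advances to $a$ and sets $w:=\mathbf 1$. In both cases, it then sets $u:=\mathbf 1$ and $v:=\mathbf 1$, and stores its current stamp as $\mathsf{st}(B)$.

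The transition requires the symbol at the event to be the comparison just computed.

*Step 2: marked event.* The source guesses the depth of the next level and advances to that level by Lemma 3.

*Step 3: send.* The process sends its current stamp together with the register $t$ of the channel. It then sets $t:=\mathbf 1$.

Every tuple of states is accepting. A message consists of one stamp and one profile, and a process has $O(n)$ registers besides the automaton of Lemma 3. This gives the stated sizes.

For soundness, consider any run, and let $d$ be the depth function formed by its guesses. We claim that, after every event, all registers of the process have their intended contents with respect to $d$. This follows by induction along $\le$. Indeed, the three steps change the current level and the checkpoints exactly as their definitions prescribe. By the FIFO property, the value $a^-$ is the same for the sender at its $i$-th send on a channel and for the receiver at its $i$-th receive. Each register update is then justified by the product rule, Lemma 3, or Lemma 4. In particular, every computed comparison is correct.

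For completeness, suppose that all symbols are correct, and let the source guess the depth function of Lemma 7. By the same induction, the registers have their intended contents. Hence both readability tests in Step 1 always succeed, and the run exists. ∎

### 5.2 The Gossip CFM

**Theorem 9.** *There is a gossip CFM with at most*
$$|\Sigma|^{n-1}\,2^{O(n\log n)}\ \text{ messages}\qquad\text{and}\qquad|\Sigma|^{n}\,2^{O(n^2\log n)}\ \text{ states}.$$

*Proof.* We run the CFMs $\mathcal B_p$, for $p\in P$, in parallel, with $Y=E_p$ in $\mathcal B_p$. The comparisons are computed internally rather than read from the input. Together, these CFMs have $2^{O(n\log n)}$ messages. Each process is the source in only one of them, so they have $2^{O(n^2\log n)}$ states.

In addition, each process $q$ stores a vector $\theta\in(\Sigma\cup\{\bot\})^P$, initially $\bot$ everywhere. After an event $e$, the entry $\theta(p)$ will be the label of the last $f\in E_p$ with $f\le e$. At an event $e$, process $q$ does the following.

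1. If $e$ is a receive event, it overwrites $\theta(p)$ by the received entry for every $p\ne q$ for which $\mathcal B_p$ reports $>$.
2. It checks that $\xi(e)=\theta$.
3. It sets $\theta(q):=\lambda(e)$.
4. If $e$ sends to $r$, it attaches the $n-1$ entries of $\theta$ other than $\theta(r)$.

By Lemma 8 and induction along $\le$, we have $\theta(p)=\lambda(\mathsf{latest}_p(e))$ for all $p$ when the check is made. So the CFM accepts exactly the correct outputs. The bounds follow from $|\Sigma|+1\le2|\Sigma|$. ∎

The only non-deterministic choice in this CFM is one depth in $[0,4n^2]$ per event. No acceptance condition is needed: a bad guess may block the protocol, but it never causes a wrong output.

### 5.3 Lower Bounds

For an MSC $M$, let $\xi_M$ denote its correct output. Fix a gossip CFM with $\mu$ messages and $\sigma$ states.

**Lemma 10.** *Let $Q\subseteq P$, and let $\mathcal M$ be a set of MSCs with the following properties.*

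- *(a) No message is sent from $Q$ to $P\setminus Q$.*
- *(b) On each process of $Q$, all MSCs have the same sequence of events, with the same labels, types, and communication partners. Exactly $m$ of these events receive from $P\setminus Q$.*
- *(c) For distinct $M,M'\in\mathcal M$, the outputs $\xi_M$ and $\xi_{M'}$ differ at some event on $Q$.*

*Then $|\mathcal M|\le\mu^m\sigma^n$. Suppose, in addition, that for each of these $m$ receive events, the label and the correct output at the matching send event are the same in all MSCs. Then also $|\mathcal M|\le\sigma^{2m+n}$.*

*Proof.* For each $M\in\mathcal M$, fix an accepting run $\rho_M$ on $(M,\xi_M)$. Suppose that $\rho_M$ and $\rho_{M'}$ agree on the contents of the $m$ messages entering $Q$ and on the last states of the processes in $Q$. Use $\rho_M$ outside $Q$ and $\rho_{M'}$ on $Q$. By (a) and (b), this is a run on $M$, with the outputs of $M'$ on $Q$. It has the same last states as $\rho_M$, so it is accepting. By (c), $M=M'$. This proves the first bound.

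Under the additional assumption, suppose that the two runs agree on the last states in $Q$, and on the source and target states at each of the $m$ send events. In $\rho_M$, replace the transitions at these events by those used in $\rho_{M'}$. The result is an accepting run on $(M,\xi_M)$ that agrees with $\rho_{M'}$ on the $m$ messages. As above, $M=M'$. ∎

**Theorem 11.** *Let $|\Sigma|\ge2$. Every gossip CFM with $\mu$ messages and $\sigma$ states satisfies:*

1. $\mu\ge|\Sigma|^{n-1}$;
2. $\sigma\ge|\Sigma|^{n}$;
3. *if $n\ge10$, then $\min(\mu,\sigma^2)\ge\ell^{\,n/4}$, where $\ell=\lfloor\sqrt{n/10}\rfloor$.*

*Proof.* 1. Fix distinct processes $s$ and $q$, and consider MSCs made of $T$ rounds. In a round, every process other than $s$ and $q$ sends one message to $s$. Process $s$ receives these in a fixed order and then sends one message to $q$, which receives it. The $n-1$ send events have arbitrary labels, and all other labels are fixed. The output at $q$ reveals the $n-1$ labels chosen in the round. Lemma 10 with $Q=\{q\}$ gives $|\Sigma|^{(n-1)T}\le\mu^T\sigma^n$. Let $T$ tend to infinity.

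2. Fix $q$. For $\alpha\in\Sigma^P$, let every $p\ne q$ send one message to $q$ at an event labeled $\alpha(p)$. Process $q$ receives these messages and then performs $\sigma$ internal events. All its events are labeled $\alpha(q)$. The correct output at each internal event is $\alpha$.

In an accepting run, the internal events traverse a nonempty cycle, say at state $s_\alpha$. Suppose that $s_\alpha=s_\beta$ for some $\beta\ne\alpha$. Inserting the cycle for $\beta$ into the run for $\alpha$ gives an accepting run. Its first inserted event outputs $\beta$, whereas the correct output is $\alpha$. So the states $s_\alpha$ are pairwise distinct.

3. We may assume $0,1\in\Sigma$. For $b\in\{0,1\}$ and $i,j\in[1,\ell]$, choose distinct processes $c_{b,i}$ (*collectors*), $r_{b,i}$ (*relays*), and $q_{i,j}$ (*probes*). These are $4\ell+\ell^2\le n/2$ processes. The remaining $\nu\ge n/2$ processes are *emitters*. Again we use $T$ rounds, each of the following form.

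- Each emitter chooses permutations $\alpha,\beta$ of $[1,\ell]$ and sends one message to each collector, in the order
$$c_{0,\alpha(1)},\ c_{1,\beta(1)},\ c_{0,\alpha(2)},\ c_{1,\beta(2)},\ \dots,\ c_{0,\alpha(\ell)},\ c_{1,\beta(\ell)}.$$
The send to $c_{b,i}$ is labeled $b$.
- Each collector $c_{b,i}$ receives its $\nu$ messages and then sends one message to $r_{b,i}$.
- Each relay receives its message and then sends to $\ell$ probes, so that $q_{i,j}$ is sent one message by $r_{0,i}$ and one by $r_{1,j}$.
- Each probe receives its two messages.

All unspecified orders are fixed, and all unspecified labels are $0$. The permutations are chosen independently for every emitter and round, which gives $(\ell!)^{2\nu T}$ MSCs.

Consider an emitter $p$ and a round in which it chooses $\alpha,\beta$. At the second receive of $q_{i,j}$ in this round, the latest event of $p$ is the later of its sends to $c_{0,i}$ and $c_{1,j}$ in this round. So the output for $p$ is $1$ iff $\alpha^{-1}(i)\le\beta^{-1}(j)$. In this $\ell\times\ell$ matrix of outputs, row $i$ has sum $\ell+1-\alpha^{-1}(i)$, and column $j$ has sum $\beta^{-1}(j)$. Thus the outputs at the probes determine all permutations.

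Apply Lemma 10 with $Q$ the set of relays and probes, and $m=2\ell T$. Its additional assumption holds: every send of $c_{b,i}$ has label $0$, and its output is $b$ for each emitter, $0$ for $c_{b,i}$ itself, and $\bot$ elsewhere. We obtain
$$(\ell!)^{2\nu T}\le\min(\mu,\sigma^2)^{2\ell T}\,\sigma^n.$$
Letting $T$ tend to infinity and using $\ell!\ge\ell^{\ell/2}$ gives $\min(\mu,\sigma^2)\ge(\ell!)^{\nu/\ell}\ge\ell^{\,n/4}$. ∎

Theorems 9 and 11 together determine the cost of gossip per message.

**Corollary 12.** *For $n\ge2$ and $|\Sigma|\ge2$, the least number of messages of a gossip CFM is $(n|\Sigma|)^{\Theta(n)}$. For each fixed $n$, the least numbers of messages and of states grow as $|\Sigma|^{n-1}$ and $|\Sigma|^n$, respectively, up to factors depending only on $n$.*

## 6 Linear-Time Temporal Logic

We consider the logic studied in [3], whose formulas are
$$\varphi::=a\mid p\mid\varphi\lor\varphi\mid\lnot\varphi\mid\mathsf{Co}\,\varphi\mid\varphi\mathbin{\tilde{\mathsf U}}\varphi\mid\varphi\mathbin{\tilde{\mathsf S}}\varphi\qquad(a\in\Sigma,\ p\in P).$$
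Formulas are evaluated at events. The atoms test the label and the process. An event $e$ satisfies $\mathsf{Co}\,\varphi$ if some event incomparable with $e$ satisfies $\varphi$. It satisfies $\varphi_1\mathbin{\tilde{\mathsf S}}\varphi_2$ if some $f<e$ satisfies $\varphi_2$ and all $g$ with $f<g<e$ satisfy $\varphi_1$. The modality $\tilde{\mathsf U}$ is defined in the same way for the reversed order.

**Theorem 13.** *For every formula $\varphi$, there is a CFM with $2^{O(|\varphi|\,n^2\log n)}$ states and $2^{O(|\varphi|\,n\log n)}$ messages that recognizes the pairs $(M,\gamma)$, with $\gamma:E\to\{0,1\}$, such that $\gamma(e)=1$ iff $e$ satisfies $\varphi$.*

*Proof.* The CFM guesses the truth values of all subformulas at all events. Atoms and Boolean connectives are checked locally. It suffices to check each modality, given the values of its arguments, with $2^{O(n^2\log n)}$ states and $2^{O(n\log n)}$ messages. We do so by running each $\mathcal B_p$ once, with $O(1)$ additional bits per source.

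For a source $p$, let $Y=\{y_1<\dots<y_N\}$ be the marked events, and let $h'(e)=|\{f\in Y\mid f<e\}|$. Call a process or message edge $(g,e)$ *tight* if $h(g)=h'(e)$. The CFM $\mathcal B_p$ identifies the tight edges entering $e$. If $e$ is not a receive event, its incoming process edge is tight. Otherwise, the process edge is tight unless $\mathsf{cmp}(e)$ is $>$, and the message edge is tight unless $\mathsf{cmp}(e)$ is $<$.

*Since.* For $\varphi_1\mathbin{\tilde{\mathsf S}}\varphi_2$, mark the events of $p$ that satisfy $\varphi_2$. Let $G_p(e)$ say that $h'(e)\ge1$ and that all events strictly between $y_{h'(e)}$ and $e$ satisfy $\varphi_1$. If some marked event witnesses the formula at $e$, then so does the last marked event before $e$. Hence the formula holds at $e$ iff $G_p(e)$ holds for some $p$.

We claim that $G_p(e)$ holds iff $e$ has an incoming edge and, for every tight edge $(g,e)$, either $g\in Y$, or $g$ satisfies both $\varphi_1$ and $G_p$. If $h'(e)=0$, both sides are false. If $h'(e)=i\ge1$, the events strictly between $y_i$ and $e$ are exactly the events $g'$ with $y_i<g'\le g$ for some tight edge $(g,e)$. For such an edge, either $g=y_i$, or $g\notin Y$ and $h'(g)=i$. This proves the claim. So $G_p$ can be computed along the edges.

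*Concurrency.* For $\mathsf{Co}\,\psi$, mark the events of $p$ that satisfy $\psi$. Let $H_p(e)$ say that $h(e)<N$ and $e<y_{h(e)+1}$. Some marked event is incomparable with $e$ iff $h(e)<N$ and $H_p(e)$ fails.

The condition $h(e)<N$ means that $N\ge1$ and $y_N\not\le e$. Each process guesses whether $N\ge1$, and the acceptance condition verifies the guesses. Process $p$ guesses and verifies which marked event is its last, and one bit propagates the property $y_N\le e$.

Moreover, $H_p(e)$ holds iff there is a tight edge $(e,g)$ such that $g\in Y$ or $H_p(g)$. Indeed, the first edge of any path from $e$ to $y_{h(e)+1}$ is such an edge, and the converse is immediate from the definitions. To check this recursion, the CFM guesses for each edge whether it is such an edge, and verifies the guess at its target. The acceptance condition excludes a positive guess for a process edge after the last event. Since MSCs are finite and acyclic, the recursion has only one solution.

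*Until.* Reversing all edges of an MSC yields an MSC and exchanges $\tilde{\mathsf U}$ with $\tilde{\mathsf S}$. A CFM is reversed by reversing its transitions and exchanging sends with receives. Each process guesses and remembers the state from which it starts, so that the original acceptance condition can be tested at the end, where the original initial states must have been reached. Up to one new initial state, this squares the number of states, which preserves the bounds. ∎

## 7 Conclusion

Gossip over unbounded FIFO channels needs only singly exponentially many states, and its optimal message size is $\Theta(n\log(n|\Sigma|))$ bits. For a fixed label alphabet, each entry of a vector clock can thus be replaced by $O(\log n)$ bits, regardless of the length of the execution and of the number of messages in transit.

We have not determined the optimal memory. For a binary alphabet, it lies between $\Omega(n\log n)$ and $O(n^2\log n)$ bits per process. Our protocol spends $O(\log n)$ bits on every pair of a source and an incident channel. Whether this information can be shared among the sources remains open.
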